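\documentclass[pre,amsmath,amssymb]{revtex4}
\begin{document}

\title{A Sharp Condition for the Synchronization of Nonidentical Genetic Oscillators Coupled by a Mean Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cellular clocks often communicate through a shared signal that activates transcription in every cell. This signal cancels from the difference between two cells. As a result, sector-based synchronization conditions, including those of Li, Chen and Aihara, can hold only for cells that do not oscillate on their own. We remove this restriction for negative feedback loops with one Hill repression term and arbitrary positive linear kinetics. Let $m$ be the Hill coefficient and $\rho<1$ the static gain of the coupling. If $m(1-\rho)<1$, a population of any size synchronizes from every initial state, provided that $m\le3$ or that the promoter strength exceeds an explicit bound. In the remaining cases the same holds with an explicit constant in place of 1. For nonidentical cells with small time-varying mismatches, we bound the relative error between any two cells independently of the population size. The threshold $m(1-\rho)=1$ cannot be improved. Populations of self-sustained Goodwin oscillators are given as examples.
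\end{abstract}
\maketitle

\section{INTRODUCTION}

A tissue can keep time only if the genetic oscillators in its cells stay in step, and it is a basic question which forms of communication guarantee this. The question has been approached by experiment, simulation and analysis. For instance, in \cite{Yam} synchronous clock gene expression was observed in the suprachiasmatic nucleus (SCN); in \cite{Gonze,Bernard} model cells that sense the average level of a neurotransmitter were found numerically to synchronize; and in \cite{LCA} Li, Chen and Aihara derived linear matrix inequalities (LMIs) and an error bound for nonidentical oscillators in Lur'e form, later adding noise \cite{LCA2}. Subsequent global results use incremental passivity and treat diffusive coupling, for identical \cite{SAS,HSSG,PC} and nonidentical \cite{Su} cells. For coupling through a shared medium, the global criterion of \cite{RS} requires each cell to be contracting when the medium is regarded as an input. The local stability of synchrony is analyzed in \cite{Kat,YLi}, and the role of the sign of the signalling loop in \cite{Ged}.

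The coupling in the SCN models of \cite{Gonze,LCA} is not diffusive. Every cell receives the same activating input, and this input adds no damping to the equation for the difference between two cells. A test that guarantees convergence under every common input also covers the zero input, so it fails whenever the uncoupled cell oscillates. We show below that this applies to the LMIs of \cite{LCA}, including in the example of that paper. Proskurnikov and Cao \cite{PC} point to synchronization under mean-field coupling as an outstanding mathematical problem. The simulations of \cite{Gonze} suggest a mechanism, namely that the mean field turns the cells into damped, driven systems.

The aim of this paper is to prove that this mechanism works, globally and under an explicit condition. There are two difficulties: (1) the input is generated by the population and is not known in advance; (2) the slope of the repression function can be very large along the oscillation, so that a worst-case bound on it is of no use. We overcome both by comparing a cell with time-shifted copies of the population. This gives a condition on two dimensionless numbers, an error bound for nonidentical cells, and a matching counterexample. To our knowledge, it is the first global criterion for this coupling that applies to self-sustained cells. The notation and all proofs are collected in the Appendix.

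\section{METHODS AND RESULTS}

We consider a genetic oscillator of the form
\begin{equation}
\dot x=Ax+b\,[h(Z)+u],\qquad Z=c^Tx,\qquad V=d^Tx,\qquad h(Z)=\frac{v}{1+Z^m}.\tag{1}
\end{equation}
Here $x\ge0$ is the vector of concentrations, $Z$ is the repressor, $V$ is the released signal, $u\ge0$ is the received activation, $v>0$ and $m>1$. The matrix $A$ is Metzler and Hurwitz, and $b,c,d$ are nonzero nonnegative vectors. We assume that every species is produced, that is, $p=-A^{-1}b$ has positive entries. We scale $b$ so that $c^Tp=1$; then $v$ is the promoter strength relative to the repression threshold.

The linear part may describe any number of translation, modification and transport steps. An example is the Goodwin chain \cite{Good}
\begin{equation}
\dot y_0=\alpha\,[h(y_\ell)+u-y_0],\qquad \dot y_j=y_{j-1}-y_j\quad(1\le j\le\ell),\qquad \dot V=\nu\,(y_0-V),\tag{2}
\end{equation}
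with $Z=y_\ell$.

We first take $N$ identical cells,
\begin{equation}
\dot x_i=Ax_i+b\,[h(Z_i)+u(t)],\qquad F=\frac1N\sum_{j=1}^NV_j,\qquad i=1,\dots,N.\tag{3}
\end{equation}
Linear mean-field coupling means $u=KF$ with $K>0$. More generally, we call $u$ \emph{admissible} if it is continuous, nonnegative and bounded, and $u(t)\ge KF(t)$ for all large $t$. Define
\begin{equation}
\rho=Kd^Tp,\qquad G(t)=c^Te^{At}b,\qquad J(t)=\frac{d^Te^{At}b}{d^Tp}.\tag{4}
\end{equation}
We assume $\rho<1$ throughout. At an equilibrium with linear coupling, $\rho$ is the fraction of transcription that is due to the signal. The functions $G$ and $J$ are the probability densities of the lags from transcription to the repressor and to the signal. Put
\begin{equation}
\beta=\Big(\int_0^\infty G^{\frac1{m+1}}J^{\frac m{m+1}}\,dt\Big)^{m+1},\qquad C_m=\frac2m\Big(\frac m{m-1}\Big)^{2m+1}.\tag{5}
\end{equation}
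Since $G$ and $J$ are analytic, $\beta>0$.

The following observation explains why a new method is needed.

\emph{Proposition 1}: If the LMIs of Theorem 1 or 2 of \cite{LCA} hold for (3) with $u=KF$ and $N\ge2$, then the uncoupled cell has a globally exponentially stable equilibrium.

Next, we consider nonidentical cells,
\begin{equation}
\dot x_i=A_i(t)x_i+b_{1i}(t)\,h(Z_i)+b_{2i}(t)\,u(t),\qquad i=1,\dots,N.\tag{6}
\end{equation}
Each entry of $A_i(t)$, $b_{1i}(t)$ and $b_{2i}(t)$ is the corresponding entry of $A$ or $b$, multiplied by its own piecewise continuous factor with values in $[(1+\varepsilon)^{-1},1+\varepsilon]$.

To measure the effect of these mismatches, write $A=A_o-A_d$, where $A_d$ is diagonal and $A_o$ has zero diagonal. Let
\[
A(\kappa)=e^{\kappa}A_o-(1-\kappa)A_d,\qquad p(\kappa)=-e^\kappa A(\kappa)^{-1}b .
\]
Fix $\kappa_0\in(0,1)$ such that $A(\kappa_0)$ is Hurwitz, and assume $\varepsilon\le\kappa_0$. For a number $r_+\ge v+\limsup u$, set
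\begin{equation}
g=\max_k\frac{p_k(\kappa_0)}{p_k},\qquad \chi=g^{\varepsilon/\kappa_0},\qquad r_-=h(\chi r_+),\qquad \delta=\frac{\varepsilon}{\kappa_0}\ln\frac{g\,r_+}{r_-}.\tag{7}
\end{equation}
If $\chi\rho<1$, linear coupling is admissible with $r_+=v/(1-\chi\rho)$ (Lemma 1). Then $\delta$ is explicit, independent of $N$, and of order $\varepsilon$. If $A_i(t)\equiv A$, one may instead use $\chi=e^\varepsilon$ and $\delta=\varepsilon$.

Finally, we define two constants:
\begin{equation}
(\sigma,\theta)=\begin{cases}(m+1,\;1)&\text{if } m\le3 \text{ or } v\beta\ge C_m,\\[2pt]
\Big(4,\;4-\dfrac{4m}{m+1}\Big(\dfrac4{m+1}\Big)^{1/m}\Big)&\text{otherwise.}\end{cases}\tag{8}
\end{equation}
In the second case $0<\theta\le1$; for example, $\theta>0.97$ for $m=4$ and $\theta>0.65$ for $m=12$.

\emph{Theorem 1}: Let $u$ be admissible, for instance $u=KF$. If
\begin{equation}
m(1-\rho)<\theta,\tag{9}
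\end{equation}
then every nonnegative solution of (3) satisfies $\|x_i(t)-x_j(t)\|\to0$ for all $i,j$. The convergence is exponential, at a rate independent of $N$ and of the initial state.

\emph{Theorem 2}: Let $u$ be admissible. If
\begin{equation}
\Theta=\theta-m\,(e^{2\delta}-\rho e^{-\delta})>0,\tag{10}
\end{equation}
then every nonnegative solution of (6) satisfies, for all cells $i,j$ and all species $k$,
\begin{equation}
\limsup_{t\to\infty}\Big|\ln\frac{Z_i}{Z_j}\Big|\le\frac{2\sigma\delta}{\Theta},\qquad
\limsup_{t\to\infty}\Big|\ln\frac{x_{ik}}{x_{jk}}\Big|\le2\delta\Big(1+\frac{m\sigma}{\Theta}\Big).\tag{11}
\end{equation}

\emph{Theorem 3}: Let $m>1$, $N\ge2$ and $\rho\in(0,1)$, with $m(1-\rho)>1$. There is a cell of the form (2), with $v\beta\ge C_m$, for which the network (3) with linear coupling of gain $\rho$ has a periodic solution that is not synchronous.

Thus $\rho=1-1/m$ is the exact threshold for the class of cells in the first case of (8). Condition (9) involves neither the maximal slope of $h$ nor the amplitude of the oscillation. For $m\le3$ it does not involve the promoter strength or the lags either. Condition (10) reduces to (9) at $\delta=0$, so it holds for all sufficiently small mismatches, uniformly in $N$. The bound (11) applies to each pair of cells, whereas the bound of \cite{LCA} is on a sum over pairs.

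Admissibility also covers two other couplings used for the SCN.

(1) Light input: if $u=KF+I(t)$ with $I\ge0$ continuous and bounded, and $\chi\rho<1$, the proof of Lemma 1 shows that $u$ is admissible with $r_+=(v+\sup I)/(1-\chi\rho)$.

(2) Michaelis-Menten coupling: let $u=K_1F/(1+F)$ in (3), and put $w=d^Tp$. Then $\limsup F\le F_+$, where $F_+$ is the positive root of $F=w[v+K_1F/(1+F)]$. Hence $u$ is admissible for every $K<K_1/(1+F_+)$, that is, for every $\rho<1-wv/F_+$. Theorem 1 applies if $F_+>mwv/\theta$, which is equivalent to
\[
wK_1>\Big(1-\frac\theta m\Big)\Big(1+\frac{mwv}\theta\Big).
\]

\section{NUMERICAL EXAMPLES}

We now check that the conditions can hold while both the uncoupled cell and the population oscillate. All values are obtained by direct substitution; no simulation is used.

With linear coupling, (3) has a single equilibrium. Indeed, all $Z_i$ solve $Z=h(Z)+u$, so they share a value $Z_*$ with $(1-\rho)Z_*=h(Z_*)$. The slope there is $k_*=|h'(Z_*)|=m_*(1-\rho)$, where $m_*=mZ_*^m/(1+Z_*^m)$. The synchronous and transverse modes satisfy, respectively,
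\begin{equation}
1-\rho\hat J(s)+k_*\hat G(s)=0,\qquad 1+k_*\hat G(s)=0.\tag{12}
\end{equation}
For the chain (2),
\[
\hat G(s)=\frac{\alpha}{(s+\alpha)(s+1)^\ell},\qquad \hat J(s)=\frac{\alpha\nu}{(s+\alpha)(s+\nu)}.
\]
If (12) has a root with positive real part, the center-stable manifold theorem shows that only a null set of initial states is attracted to the equilibrium. Almost every solution is then bounded and nonconvergent.

\emph{Example 1.} For $\ell=2$, the chain (2) is the SCN model of \cite{LCA} with equal degradation rates for the two proteins. In the notation of that paper, $v=v_1v_3v_5/(v_2v_4v_6)$ and $\rho=Kv_7/(v_2v_8)$. We keep $m=12$ and take $\alpha=3.6$, $\nu=100$ and $v=100$. The maximal slope of $h$ is at least $mv/4=300$.

The uncoupled cell has $Z_*>1.4$, so
\[
m_*>11.79>\frac{2(1+\alpha)^2}{\alpha}=11.75\ldots
\]
By the Routh-Hurwitz criterion its equilibrium is unstable, and the cell is self-sustained. By Proposition 1, the LMIs of \cite{LCA} are infeasible.

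To estimate $\beta$, note that $G$ is an integral of exponentials over a simplex of area $t^2/2$. Jensen's inequality therefore gives $G(t)\ge\frac12\alpha t^2e^{-(\alpha+2)t/3}$. Also $J(t)\le\alpha\nu e^{-\alpha t}/(\nu-\alpha)$. A lag with density $J$ dominates an exponential lag of rate $\alpha$, so $\int tJ\,dt\ge1/\alpha$ and $\int J\ln t\,dt\ge-\ln\alpha-0.578$. By Jensen's inequality again,
\[
\ln\beta\ge\int J\ln\frac GJ\,dt\ge-2(\ln\alpha+0.578)-\ln2+\ln\Big(1-\frac\alpha\nu\Big)+\frac{2\alpha-2}{3\alpha}>-4 .
\]
Thus $v\beta>1.8$, while $C_{12}<1.47$. Hence $\theta=1$, and populations of every size synchronize for all $\rho\in(11/12,1)$.

For $\rho=0.92$ we have $Z_*>1.5$ and $11.9<m_*<12$. The first equation in (12) becomes $s^4+a_1s^3+a_2s^2+a_3s+a_4=0$, where
\[
a_1=105.6,\qquad a_2=237,\qquad a_3=161.2+0.288\,m_*,\qquad a_4=28.8+28.8\,m_* .
\]
Here $a_1a_2a_3<4.13\times10^6<a_1^2a_4$. The third Hurwitz determinant is negative, so the equilibrium is unstable. The population therefore synchronizes from every initial state and keeps oscillating from almost every one.

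\emph{Example 2.} Take $m=3$, $\ell=8$, $v=10$ and any $\rho\in(2/3,1)$. Theorem 1 applies for all $\alpha$ and $\nu$. Both with and without coupling, $Z_*>1.5$ and hence $m_*>2>\sec^8(\pi/8)$. As $\alpha,\nu\to\infty$, the first equation in (12), divided by $1-\rho$, converges locally uniformly in the right half-plane to $1+m_*(1+s)^{-8}=0$. This equation has a root in that half-plane. So for all large $\alpha$ and $\nu$, both the uncoupled cell and the population oscillate.

Let $\rho=0.9$, and let only the promoter strengths and the sensitivities to the signal vary, so that $\delta=\varepsilon$. Then (10) holds for $\varepsilon\le0.07$. For $\varepsilon=0.01$ we get $\Theta>0.612$, and (11) gives $\limsup|\ln(Z_i/Z_j)|<0.131$ for all $N$, $\alpha$ and $\nu$.

Finally, consider the parameters simulated in \cite{LCA}, with $m=12$ and degradation rates $0.3$, $0.22$ and $0.15$. The uncoupled cell has $Z_*(1+Z_*^{12})=1/0.0099$, so $Z_*>1.4$ and $m_*>11.7$. This exceeds the Routh-Hurwitz bound $0.52\cdot0.45\cdot0.37/0.0099<8.75$. By Proposition 1, the LMIs of \cite{LCA} cannot be feasible there with a valid sector constant. That parameter set has $\rho=1/3$, so our theorems do not cover it either.

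\section{CONCLUSION AND OUTLOOK}

We have shown that an activating mean field synchronizes negative feedback oscillators globally once it supplies a large enough share of their transcription. In the first case of (8) this share is $1-1/m$, and no smaller value works for all such cells. The result holds for self-sustained cells and for populations of any size, and it comes with an error bound for nonidentical cells. The class (1) is narrower than the Lur'e class of \cite{LCA}, and the following questions remain open.
\begin{enumerate}
\item The threshold is sharp over all loops, but a given short loop may synchronize at a smaller $\rho$. We also do not know whether the second case of (8) is needed.
\item The constant $\delta$ in (7) is conservative. When the degradation rates vary, (10) allows only very small mismatches.
\item We do not prove that the synchronized motion is periodic.
\item Sparse coupling graphs, Michaelis-Menten degradation and loops with several repression steps are not covered.
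\end{enumerate}

\section*{GLOSSARY}

Mean-field coupling: a coupling in which all cells receive one input, determined by the population average of a released signal.

Self-sustained cell: here, a cell whose only equilibrium is unstable in the absence of coupling.

Metzler matrix: a matrix with nonnegative off-diagonal entries.

Hurwitz matrix: a matrix whose eigenvalues have negative real parts.

\section*{APPENDIX}

\subsection*{A. Notations}

Inequalities between vectors and matrices are entrywise, except that $\preceq$ denotes the semidefinite order. The Kronecker product is $\otimes$, and $\mathbf 1$ is the vector of ones. A bar denotes the average over cells, as in $\bar Z=N^{-1}\sum_iZ_i$. We write $(G*f)(t)=\int_0^tG(t-\tau)f(\tau)\,d\tau$, and $\hat G$, $\hat J$ are Laplace transforms. Unspecified limits are taken as $t\to\infty$, and $C$ denotes constants that may change from line to line. We put
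\[
r_i=h(Z_i)+u,\qquad \tilde x_i(t)=\int_0^te^{A(t-\tau)}b\,r_i(\tau)\,d\tau ,
\]
so that $c^T\tilde x_i=G*r_i$ and $Kd^T\tilde x_i=\rho\,J*r_i$.

\subsection*{B. Theoretical Analysis of the Synchronization}

\emph{Proof of Proposition 1}: In the formulation of \cite{LCA}, the inner coupling matrix is $D=bd^T$, the cell matrix is $A+KD$, and the network matrix is $\Gamma=K(\mathbf 1\mathbf 1^T/N-I)$. The second LMI of \cite{LCA} requires the symmetric part of $U\Gamma\otimes PD+U\otimes Q$ to be negative semidefinite. Here $P$ is positive definite, and $U$ is a nonzero symmetric positive semidefinite matrix with $U\mathbf 1=0$. Since $U\Gamma=-KU$, this forces $Q+Q^T\preceq K(PD+D^TP)$. Therefore
\[
PA+A^TP\preceq P(A+KD)+(A+KD)^TP-Q-Q^T .
\]
Up to a nonnegative multiple of $I$, the right side is the upper left block of the first LMI. The other blocks involve neither $Q$ nor the cell matrix. So the first LMI also holds with cell matrix $A$ and $Q=0$. By the sector estimate in the proof of Theorem 1 of \cite{LCA}, $(x-x')^TP(x-x')$ then decays exponentially for any two solutions of the uncoupled cell. Taking $x'$ to be the equilibrium proves the claim. $\Box$

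We first reduce (6) to scalar integral relations. The log-convexity argument below is due to Kingman \cite{King}.

\emph{Lemma 1}: If $u=KF$ and $\chi\rho<1$, then $u$ is admissible and $v+\limsup u\le v/(1-\chi\rho)$. For every admissible $u$,
\[
r_-\le\liminf r_i\le\limsup r_i\le r_+,\qquad \limsup|\ln(x_{ik}/\tilde x_{ik})|\le\delta .
\]

\emph{Proof}: Let $x_i^\kappa(t)=\int_0^te^\kappa e^{A(\kappa)(t-\tau)}b\,r_i(\tau)\,d\tau$, so that $x_i^0=\tilde x_i$. We have $A(-\varepsilon)\le A_i(t)\le A(\varepsilon)$, and $b_{1i},b_{2i}$ lie between $e^{-\varepsilon}b$ and $e^\varepsilon b$. Comparison of Metzler systems gives
\begin{equation}
x_i^{-\varepsilon}\le x_i\le x_i^{\varepsilon}+e^{A(\varepsilon)t}x_i(0).\tag{13}
\end{equation}
The last term tends to zero, because $A(\varepsilon)\le A(\kappa_0)$. By the Lie product formula,
\[
e^{A(\kappa)t}=\lim_{n\to\infty}\big[e^{-(1-\kappa)A_dt/n}(I+e^\kappa A_ot/n)\big]^n .
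\]
Before the limit, each entry is a nonnegative combination of exponentials in $\kappa$. Sums, limits and integrals preserve log-convexity. Hence the entries of $x_i^\kappa(t)$ and $p(\kappa)$ are log-convex in $\kappa\le\kappa_0$. In particular, $p(\varepsilon)\le\chi p$.

If $u=KF$, (13) gives $u(t)\le\chi\rho\,(v+\sup_{[0,t]}u)+C$, so $u$ is bounded. It then gives $\limsup u\le\chi\rho\,(v+\limsup u)$, which is the first claim.

For admissible $u$ we have $\limsup r_i\le r_+$. Thus $\limsup Z_i\le\chi r_+$ and $\liminf r_i\ge r_-$. The convex function $\phi(\kappa)=\ln x_{ik}^\kappa(t)$ satisfies
\[
\phi(0)-\phi(-\varepsilon)\le\phi(\varepsilon)-\phi(0)\le\frac\varepsilon{\kappa_0}\,[\phi(\kappa_0)-\phi(0)].
\]
Since $\limsup x_{ik}^{\kappa_0}\le p_k(\kappa_0)r_+$ and $\liminf x^0_{ik}\ge p_kr_-$, the last claim follows from (13).

If $A_i\equiv A$, replace (13) by $e^{-\varepsilon}\tilde x_i\le x_i\le e^\varepsilon\tilde x_i+e^{At}x_i(0)$. This gives the lemma with $\chi=e^\varepsilon$ and $\delta=\varepsilon$. $\Box$

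From now on assume (10), which for $\varepsilon=0$ is (9). Fix $q>e^\delta$ so close to $e^\delta$ that, with $\rho_*=\rho/q^2$,
\begin{equation}
mq\,(q-\rho_*)<\theta.\tag{14}
\end{equation}
Put $W=G*u$ and $\gamma_i=Z_i/(G*r_i)$, and take $q'\in(e^\delta,q)$. By Lemma 1, for large $t$ we have $1/q'\le\gamma_i\le q'$ and $u\ge(\rho/q')\,J*\bar r$. Convolving the last inequality with $G$ gives
\[
W\ge\frac\rho{q'}\,J*G*\bar r-o(1)\ge\frac{\rho}{q'^2}\,J*\bar Z-o(1).
\]
Moreover, $\liminf\bar Z>0$. Hence there is $t_0$ such that, for $t\ge t_0$,
\begin{equation}
Z_i=\gamma_i\,[G*h(Z_i)+W],\qquad q^{-1}\le\gamma_i\le q,\qquad W\ge\rho_*\,J*\bar Z,\tag{15}
\end{equation}
and $W$ is bounded away from zero on $[t_0,\infty)$.

The next two lemmas provide a linear lower bound on $h$ in the range visited by the cells.

\emph{Lemma 2}: The inequality
\begin{equation}
m\,h(z')\ge|h'(z)|\,[\sigma z-(\sigma-\theta)z']\tag{16}
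\end{equation}
holds for all $z,z'>0$ if $m\le3$ or if the second case of (8) applies. With $(\sigma,\theta)=(m+1,1)$, it holds for every $m>1$ when $z,z'\ge1$.

\emph{Proof}: On $[1,\infty)$ the function $h$ is convex, and $mh(z)\ge z|h'(z)|$. The tangent inequality at $z$ gives the second statement.

For the first, put $a=z^m$, $y=z'/z$ and $\varphi=\sigma-(\sigma-\theta)y$. Then (16) is equivalent to
\[
1+(2-\varphi)a+(1-\varphi y^m)a^2\ge0 .
\]
By (8),
\[
\max_{y\ge0}\varphi y^m=\frac\sigma{m+1}\Big(\frac{m\sigma}{(m+1)(\sigma-\theta)}\Big)^m=1 .
\]
If $\varphi\le2$, all three coefficients are therefore nonnegative. If $\varphi>2$, consider the discriminant $\varphi(\varphi+4y^m-4)$. The function $\varphi+4y^m$ is convex in $y$. It equals $\sigma\le4$ at $y=0$. It is at most 4 at the point where $\varphi=2$, since $y^m\le1/2$ there. So the discriminant is nonpositive between these two points. $\Box$

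\emph{Lemma 3}: If $v\beta\ge C_m$, then $W(t)\ge q$ for all large $t$.

\emph{Proof}: Let $z_0=\liminf\bar Z>0$, $\vartheta=\rho_*/q$ and $f=\vartheta z_0$. By (14), $q-\rho_*<1/m$ and $\vartheta>1-1/m$. By (15), $\liminf W/q\ge f$, so it suffices to prove $f>1$.

Fix $f'\in(0,f)$. From some time $t'$ on, all $Z_i\ge W/q\ge f'$. Since $z^mh(z)$ is increasing, $h(Z_i)\ge h(f')(f'/Z_i)^m$ for these times. H\"older's inequality, applied to both the lag and the cell index, gives
\[
\Big(\int_0^{t-t'}G^{\frac1{m+1}}J^{\frac m{m+1}}d\tau\Big)^{m+1}\le\Big(\frac1N\sum_i\int_0^{t-t'}\frac{G(\tau)\,d\tau}{Z_i(t-\tau)^m}\Big)\,(J*\bar Z)(t)^m .
\]
Consequently,
\[
G*\overline{h(Z)}\ge(\beta-o(1))\,h(f')f'^m\,(J*\bar Z)^{-m}.
\]
Averaging (15) over the cells gives $q\bar Z\ge G*\overline{h(Z)}+\rho_*J*\bar Z$. Choose times tending to infinity along which $\bar Z\to z_0$. Along them,
\[
z_0-o(1)\le J*\bar Z\le z_0/\vartheta+o(1),\qquad G*\overline{h(Z)}\le(q-\rho_*)z_0+o(1).
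\]
Combining these estimates and letting $f'\uparrow f$, we obtain
\[
\beta h(f)\vartheta^{2m}\le(q-\rho_*)z_0<\frac f{m\vartheta}.
\]
Thus $\beta h(f)/f<C_m/2\le\beta h(1)$. As $h(z)/z$ is decreasing, $f>1$. $\Box$

If $v\beta\ge C_m$, we increase $t_0$ so that $W\ge q$ on $[t_0,\infty)$.

For $M>0$, let $j_M=\int_0^MJ\,dt$, and let $J_M$ be the probability density equal to $J/j_M$ on $[0,M]$ and zero elsewhere. Put $\rho'=j_M\rho_*$, so that $W\ge\rho'J_M*\bar Z$ for $t\ge t_0$. By (14), we can choose $M$ large, $s>q$ close to $q$, and then an integer $L$ large, so that
\begin{equation}
\Theta'=\theta-ms(q-\rho')-\sigma\varpi^L>0,\qquad\text{where}\quad\varpi=\frac{ms\rho'}{\sigma-\theta+msq}<1.\tag{17}
\end{equation}
Set $t_1=t_0+LM$.

It suffices to compare cells 1 and 2. We join them by a path of auxiliary cells driven by the same input, as in partial contraction analysis \cite{WS,RS}. For $\lambda\in[0,1]$ and $t\ge t_1$, let $\gamma^\lambda=\gamma_1^{1-\lambda}\gamma_2^\lambda$ and
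\[
\dot\xi=A\xi+b\,[h(Z^\lambda)+u],\qquad Z^\lambda=\gamma^\lambda c^T\xi,\qquad \xi(t_1)=(1-\lambda)\tilde x_1(t_1)+\lambda\tilde x_2(t_1).
\]
Then $Z^\lambda$ is continuously differentiable in $\lambda$. It equals $Z_1$ at $\lambda=0$ and $Z_2$ at $\lambda=1$. By variation of constants,
\begin{equation}
Z^\lambda(t)=\gamma^\lambda(t)\Big[\int_{t_1}^tG(t-\tau)h(Z^\lambda(\tau))\,d\tau+W(t)+(1-\lambda)P_1(t)+\lambda P_2(t)\Big],\tag{18}
\end{equation}
where $P_i(t)=\int_0^{t_1}G(t-\tau)h(Z_i(\tau))\,d\tau\ge0$. In particular,
\[
W/q\le Z^\lambda\le q(v+\sup u).
\]
By Lemmas 2 and 3, (16) holds whenever $z$ is a value of $Z^\lambda$ and $z'$ is a value of $Z^\lambda$ or of some $Z_i$ on $[t_0,\infty)$.

For fixed $\lambda$, define operators on locally bounded functions on $[t_1,\infty)$ by
\[
(Tf)(t)=\int_{t_1}^tG(t-\tau)\,|h'(Z^\lambda(\tau))|\,f(\tau)\,d\tau,\qquad R_s=\sum_{n\ge0}(sT)^n .
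\]
The series converges on bounded intervals, because $T$ is a Volterra operator with bounded kernel. Both operators preserve nonnegativity, and $sR_sT=R_s-I$. The following estimate is the main step.

\emph{Lemma 4}: For all $\lambda\in[0,1]$ and $t\ge t_1$,
\[
(R_sZ^\lambda)(t)\le\frac\sigma{\Theta'}\,Z^\lambda(t).
\]

\emph{Proof}: Put $S_0=Z^\lambda$, $S_1=J_M*\bar Z$, and $S_{n+1}=J_M*S_n$ for $n\ge1$. We claim that, on $[t_1,\infty)$ and for $0\le n<L$,
\begin{equation}
qS_n\ge\frac1m\,T\big[\sigma Z^\lambda-(\sigma-\theta)S_n\big]+\rho'S_{n+1}.\tag{19}
\end{equation}
For $n=0$ this follows from (18) and from (16) with $z=z'$.

For $n\ge1$, take a cell $i$ and a shift $a\in[0,LM]$. For $t\ge t_1$, apply (15) at time $t-a\ge t_0$ and discard a nonnegative part of the integral:
\[
qZ_i(t-a)\ge\int_{t_1}^tG(t-\tau)\,h(Z_i(\tau-a))\,d\tau+\rho'S_1(t-a).
\]
Now use (16) with $z=Z^\lambda(\tau)$ and $z'=Z_i(\tau-a)$. The resulting inequality is affine in the shifted cell, and its operator $T$ depends on neither $i$ nor $a$. Average it over $i$, and over $a$ with respect to the $n$-fold convolution of $J_M$. This density is supported in $[0,nM]$, and the result is (19).

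Multiply (19) by $ms$, apply $R_s$, and evaluate at a fixed time $t$. With $Y_n=(R_sS_n)(t)\ge0$, we get
\[
msq\,Y_n\ge\sigma\,[Y_0-Z^\lambda(t)]-(\sigma-\theta)\,[Y_n-S_n(t)]+ms\rho'\,Y_{n+1}.
\]
Dropping the nonnegative term $(\sigma-\theta)S_n(t)$ leaves
\[
Y_n\ge\frac{\sigma\,[Y_0-Z^\lambda(t)]}{\sigma-\theta+msq}+\varpi Y_{n+1}.
\]
Iterate this from $n=0$ to $n=L-1$, and use $Y_L\ge0$:
\[
[\sigma-\theta+ms(q-\rho')]\,Y_0\ge\sigma(1-\varpi^L)\,[Y_0-Z^\lambda(t)].
\]
By (17), this gives $\Theta'Y_0\le\sigma(1-\varpi^L)Z^\lambda(t)\le\sigma Z^\lambda(t)$. $\Box$

\emph{Proof of Theorems 1 and 2}: Let $\zeta=\partial Z^\lambda/\partial\lambda$. Differentiating (18) gives
\[
\zeta=Z^\lambda\ln(\gamma_2/\gamma_1)+\gamma^\lambda\,[P_2-P_1-T\zeta].
\]
We take absolute values, use $\gamma^\lambda\le q$, and iterate. With $R_q=\sum_n(qT)^n$, this yields
\begin{equation}
|\zeta|\le R_q\big[Z^\lambda|\ln(\gamma_2/\gamma_1)|+q|P_2-P_1|\big].\tag{20}
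\end{equation}

Choose $\eta>0$ with $\|e^{At}\|\le Ce^{-2\eta t}$, and put $E(t)=e^{-\eta(t-t_1)}$. Then $|P_2-P_1|\le CE$. We show that $R_qE$ decays exponentially.

On the one hand, $TE\le BE$ with $B=\max|h'|\int_0^\infty Ge^{\eta t}dt$. On the other hand, $Z^\lambda$ is bounded above and away from zero. So Lemma 4 gives $(sT)^nE\le CR_sZ^\lambda\le C$ for all $n$ and $\lambda$. For $0<\iota<1$ it follows that
\[
(qT)^nE\le\min\{C(q/s)^n,\ (qB)^nE\}\le C\big[(q/s)^{1-\iota}(qB)^\iota\big]^nE^\iota .
\]
For small $\iota$ the bracket is less than one. Summing over $n$, we obtain
\begin{equation}
R_qE\le CE^\iota,\qquad\text{uniformly in }\lambda.\tag{21}
\end{equation}

For identical cells, $x_i=\tilde x_i+e^{At}x_i(0)$, so $|\ln\gamma_i|\le CE$. Then (20) and (21) give $|Z_1-Z_2|\le\int_0^1|\zeta|\,d\lambda\le CE^\iota$. The difference $x_1-x_2$ solves a stable linear equation driven by $h(Z_1)-h(Z_2)$, so it also decays exponentially. The choices of $q$, $s$, $\eta$ and $\iota$ do not depend on $N$ or on the solution. This proves Theorem 1.

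For nonidentical cells, $|\ln(\gamma_2/\gamma_1)|\le2\ln q$ and $R_q\le R_s$. By (20), (21) and Lemma 4,
\[
\Big|\ln\frac{Z_2}{Z_1}\Big|\le\int_0^1\frac{|\zeta|}{Z^\lambda}\,d\lambda\le\frac{2\sigma\ln q}{\Theta'}+CE^\iota .
\]
Take the upper limit in $t$. Then let $L\to\infty$, $s\downarrow q$, $M\to\infty$ and $q\downarrow e^\delta$, in this order. Since $\Theta'\to\Theta$, we obtain the first bound in (11).

Next,
\[
|\ln(r_1/r_2)|\le|\ln(h(Z_1)/h(Z_2))|\le m\,|\ln(Z_1/Z_2)|.
\]
The functions $\tilde x_{1k}$ and $\tilde x_{2k}$ are convolutions of $r_1$ and $r_2$ with the same nonnegative integrable kernel, and $\liminf r_i>0$. Hence $\limsup|\ln(\tilde x_{1k}/\tilde x_{2k})|\le2m\sigma\delta/\Theta$. Lemma 1 now gives the second bound in (11). $\Box$

For Theorem 3 we use the Hopf bifurcation theorem in the following form \cite{CR}. Suppose that the linearization at an equilibrium of a smooth one-parameter system has simple eigenvalues $\pm i\omega$ that cross the imaginary axis with nonzero speed, and has no other eigenvalue in $i\omega\mathbb Z$. Then small periodic orbits exist at parameter values arbitrarily close to the critical one. To leading order, they lie in the eigenspace of $\pm i\omega$.

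\emph{Proof of Theorem 3}: Put $\mu=m(1-\rho)>1$, and choose $\ell\ge2$ with $\sec^{\ell+1}(\pi/(\ell+1))<\mu$. For $0<\alpha\le1$, define $\omega=\omega(\alpha)>0$ and $k(\alpha)$ by
\[
\arctan(\omega/\alpha)+\ell\arctan\omega=\pi,\qquad k(\alpha)=1/|\hat G(i\omega)|.
\]
Then $k(\alpha)\hat G(i\omega)=-1$. The function $k$ is continuous, and $k(1)=\sec^{\ell+1}(\pi/(\ell+1))$. Since $\omega>\tan(\pi/(2\ell))$, we have $k(\alpha)\ge\omega/\alpha\to\infty$ as $\alpha\to0$. Let $\alpha_0$ be the largest solution of $k(\alpha)=\mu$ in $(0,1)$.

The modulus of $\hat G$ decreases strictly with frequency. By compactness, there is $\eta_0>0$ such that $|k(\alpha)\hat G(ij\omega)|\le1-\eta_0$ for all integers $|j|\ge2$ and all $\alpha\in[\alpha_0,1]$. Fix $\nu$ so small that $|\hat J(ij\omega)|\le\nu/\omega<\eta_0$ for the same $j$ and $\alpha$. With this $\nu$, $\beta$ has a positive lower bound for $\alpha\in[\alpha_0,1]$.

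As $v$ increases from 0 to $\infty$, the slope $k_*$ increases from 0 to $\mu$ with positive derivative. So for $\alpha\in(\alpha_0,1]$ there is a unique $v(\alpha)$ with $k_*=k(\alpha)$, and $v(\alpha)\to\infty$ as $\alpha\downarrow\alpha_0$. Fix $\alpha$ with $v(\alpha)\beta>C_m$, and use $v$ as the bifurcation parameter.

Restrict (3) to the invariant subspace $x_2=\dots=x_N$. The linearization splits into one synchronous and one transverse block. Their characteristic polynomials are the left sides of (12) multiplied by $(s+\alpha)(s+1)^\ell(s+\nu)$. At $v=v(\alpha)$ the transverse block has the simple roots $\pm i\omega$. They cross the axis with nonzero speed, because
\[
\frac{ds}{dk_*}=\frac1{k_*}\Big(\frac1{s+\alpha}+\frac\ell{s+1}\Big)^{-1}
\]
has positive real part at $s=i\omega$.

There is no other root in $i\omega\mathbb Z$. At $s=0$, both left sides of (12) are positive. At $s=\pm i\omega$, the synchronous one equals $-\rho\hat J(\pm i\omega)\ne0$. At $s=ij\omega$ with $|j|\ge2$, both are nonzero by the choice of $\eta_0$ and $\nu$.

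The Hopf theorem therefore gives periodic solutions for values of $v$ that still satisfy $v\beta>C_m$. To leading order they lie in the transverse eigenspace, so they are not synchronous. $\Box$

\end{document}
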